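# A surface-independent 1/L law for the electron g-tensor of tight-binding nanocrystals

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the electron g-tensor of a nanocrystal of size $L$ approaches its bulk value, working directly with the atomistic tight-binding Hamiltonian. The leading correction is proved to be of order $1/L$, one order larger than the confinement energy. It is fixed by the bulk cubic spin splitting and the shape, and is independent of the surface termination. It changes sign when the shape is inverted, so the g-factor is not a universal function of the confinement energy. The theorem covers smooth shapes and convex polyhedra with any orbital basis, under one bulk condition and one passivation condition. We prove both conditions for an $sp^3s^*$ model of zinc-blende and wurtzite CdSe, and evaluate the coefficient in closed form for slightly tetrahedral and slightly polar crystals. In the wurtzite model the anisotropy tends to $0.028$ for every shape. The aspect ratio of a hexagonal prism cannot change it at order $1/L$, whereas a polar distortion can.

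## I. Introduction

The g-tensor sets the precession frequency of a confined spin, so its dependence on size and shape matters whenever nanocrystal spins are to be controlled. Faraday rotation in CdSe nanocrystals shows more than one frequency [1]. Later charging experiments attribute the second one to surface-localized electrons [2]. Reference [3] reviews the field.

Continuum theory gives the electron g-factor of spheres, wires and wells in the Kane model, including an interface term [4–6]. Atomistic results have been numerical. Schrier and Whaley found a range of aspect ratios with an isotropic tensor [7]. Chen and Whaley treated spin-orbit coupling and the field nonperturbatively in wurtzite CdSe clusters of up to 1501 atoms [8]. They reported a strong anisotropy that grows with size, and conjectured that shape never cancels it completely.

Tadjine, Niquet and Delerue later wrote the g-factor as a dominant isotropic term, depending only on the gap, plus a surface term [9]. Gawarecki and Zieliński found that the gap term alone does not fit InAs cubes over all sizes [10]. To our knowledge, no controlled large-size expansion has been given for an atomistic nanocrystal of general shape.

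In this paper we prove one. Its first correction is neither a function of the gap nor a surface effect, but comes from the Dresselhaus term. The closest earlier idea is that of Kalevich and Korenev, who showed that this term produces an off-diagonal g-factor in asymmetric quantum wells [11]; see also Ref. [12]. A parity argument excluding a $1/L$ term in a symmetric wire appears in Ref. [13]. What is new here is the formula for general three-dimensional shapes, its derivation from the lattice Hamiltonian, and the proof that the surface drops out.

Section II defines the model and locates the band-edge doublet. Section III proves the expansion and applies it to CdSe. Section IV discusses its scope. All numbers are hand evaluations of closed formulas.

## II. Theory and model

### A. Tight-binding model of the nanocrystal

Let $H$ be a periodic, finite-range, time-reversal invariant Hamiltonian that includes spin-orbit coupling. Its Bloch matrix $H(k)$ is defined with phases at the atomic positions. We assume a simple conduction band edge.

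**(B)** The energy $E_c$ is an eigenvalue of $H(k)$ only at $k=0$, where it is a single Kramers doublet with orthonormal columns $U_0$. Nearby, $H(k)U(k)=U(k)\mathcal E(k)$, with

$$\mathcal E(k)=E_c+k\cdot Sk+D(k)+O(k^4),\qquad S>0,\qquad D(k)=D_{abc}k_ak_bk_c. \tag{1}$$

Here $U=PU_0(U_0^\dagger PU_0)^{-1/2}$, and $P(k)$ projects on the two bands. Time reversal makes $S$ spin independent and the $D_{abc}$ traceless Hermitian $2\times2$ matrices. We take $D_{abc}$ symmetric in its indices and sum over repeated indices. Equation (1) excludes a $k$-linear splitting.

The shape $\Omega$ is a bounded smooth domain or a convex polyhedron, and $\Omega_L=L\Omega$. The cluster space $\mathcal H_L$ is time-reversal invariant and is spanned by on-site combinations of orbitals. It contains every orbital deeper than a fixed distance $\ell$ inside $\Omega_L$, and none farther than $\ell$ outside. With $\Pi_L$ the projector on $\mathcal H_L$,

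$$H_L=\Pi_L(H+V_L)\Pi_L .$$

The surface term $V_L$ is time-reversal invariant, has uniformly bounded norm and range, and acts within distance $\ell$ of $\partial\Omega_L$. It may be disordered.

Let $f(R)$ be the amplitudes of a state in cell $R$, let $a_i$ be primitive vectors, and put $P_0=U_0U_0^\dagger$. Define

$$\|f\|_1^2=\sum_R|(1-P_0)f(R)|^2+\sum_{R,i}|f(R+a_i)-f(R)|^2 .$$

This norm is equivalent to $\|(1-P_0)\hat f\|+\|kf\|$, where $\|k^mf\|$ denotes the norm of $|k|^m\hat f$ over the Brillouin zone. We write $\|f\|_\Sigma$ for the norm in a surface layer of any fixed thickness. Constants $C,c$ never depend on $L$. We have

$$|\langle \tilde f,(H-E_c)f\rangle|\le C\|\tilde f\|_1\|f\|_1,\qquad \|f\|_\Sigma\le C\|f\|_1\quad(f\in\mathcal H_L). \tag{2}$$

The first bound follows from (B). The second holds because every surface cell is a bounded number of steps from a cell where $f=0$.

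Our condition on the surface is the following.

**(P)** For all $f\in\mathcal H_L$,
$$\|f\|_1\le C\sup_{0\ne\tilde f\in\mathcal H_L}\frac{|\langle\tilde f,(H_L-E_c)f\rangle|}{\|\tilde f\|_1}.$$

It expresses the absence of surface states and surface resonances at the band edge.

### B. The CdSe Hamiltonian and its passivation

As in Ref. [8], we use the nearest-neighbor $sp^3s^*$ model with ideal tetrahedra and bond length $d=2.625$ Å. The parameters, in eV, are listed below; $a$ denotes Se and $c$ denotes Cd.

| | $E_s$ | $E_p$ | $E_{s^*}$ | spin-orbit constant |
|---|---|---|---|---|
| $a$ | −9.63 | 1.47 | 7.53 | 0.320 |
| $c$ | 0.03 | 4.73 | 5.72 | 0.151 |

| $V_{ss}$ | $V_{xx}$ | $V_{xy}$ | $V_{s_ap_c}$ | $V_{s_cp_a}$ | $V_{s_a^*p_c}$ | $V_{s_c^*p_a}$ |
|---|---|---|---|---|---|---|
| −4.64 | 2.64 | 5.36 | 4.57 | 5.54 | 3.05 | 2.49 |

The spin-orbit constants multiply $\mathbf l\cdot\boldsymbol\sigma/2$. In wurtzite the $p_z$ levels are lowered by $0.04$ eV. Both choices follow Ref. [8].

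The other entries are the Lippens–Lannoo fit [14], quoted from memory and not checked against the original table. They give a gap of $1.76$ eV and a spin-orbit splitting of $0.42$ eV. All statements about CdSe refer to the values displayed here.

Dangling hybrids are either removed or raised by an energy $W$ [8,15].

**Proposition 1.** The zinc-blende and wurtzite models satisfy (B), with $E_c=1.898$ eV. Condition (P) holds if the dangling hybrids are removed, or if $W$ is fixed above a threshold independent of the cluster. With the hybrids removed, no cluster has a level in $(1.63\text{ eV},E_c]$.

*Proof.* We use a bond-by-bond splitting in the spirit of Weaire and Thorpe [16]. Let $e$ be the unit vector from the cation to the anion of a bond. Put $x_c=e\cdot p_c$ and $x_a=-e\cdot p_a$. The hybrid amplitudes on the bond are $\phi_\nu=(s_\nu+\sqrt3x_\nu)/2$ for $\nu=a,c$. The bond contributes to $\langle f,Hf\rangle$ the term

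$$\begin{aligned}\tfrac12{\rm Re}\big[&V_{ss}s_c^\dagger s_a-(V_{xx}+2V_{xy})x_c^\dagger x_a+(V_{xx}-V_{xy})p_{c\perp}^\dagger p_{a\perp}\\&-\sqrt3\,(V_{s_cp_a}s_c+V_{s_c^*p_a}s_c^*)^\dagger x_a-\sqrt3\,(V_{s_ap_c}s_a+V_{s_a^*p_c}s_a^*)^\dagger x_c\big].\end{aligned}$$

The sums over the four bonds of an atom obey

$$\sum x=0,\qquad \sum|x|^2=\tfrac43|p|^2,\qquad \sum|p_\perp|^2=2\sum|x|^2. \tag{3}$$

Hence the upper $s$-like state at $k=0$ has no $p$ admixture in either structure. Its energy is $E_c=1.89765$ eV, and it has $s_a=-\beta s_c$ with $\beta=0.40251$.

Let $\mathcal V_-$ be spanned by the anion hybrids. On it $H$ is purely on-site, so $H\le1.47+0.16=1.63$ eV. Let $\mathcal V_+$ consist of the states with $\phi_a=-\beta\phi_c$ on every bond and arbitrary $s^*$ amplitudes. On $\mathcal V_+$,

$$\delta\equiv s_a+\beta s_c=-\sqrt3(x_a+\beta x_c).$$

We share each on-site term of $H-E_c$ equally among four bonds and collect the terms as follows.

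- The on-site $s$ terms and the $ss$ hopping sum to $-\tfrac14(E_c-E_{s,a})|\delta|^2$.
- In the $sp$ hopping, Eq. (3) allows the replacements $s_c\to\delta/\beta$ and $s_a\to\delta$.
- The transverse hopping is at least $-1.36|p_{a\perp}|^2-0.34|p_{c\perp}|^2$.
- The on-site $p$ energy is at least $E_p$ minus the spin-orbit constant minus $0.04$.
- In the $s^*$ terms we reserve $0.15(|s_a^*|^2+|s_c^*|^2)$ and complete the squares.

With Eq. (3), this gives a lower bound with the following coefficients per bond.

| Term | $\lvert x_a\rvert^2$ | ${\rm Re}\,x_a^\dagger x_c$ | $\lvert x_c\rvert^2$ |
|---|---|---|---|
| on-site $s$ and $ss$ | −8.646 | −6.960 | −1.401 |
| $sp$ | 20.645 | 15.165 | 2.759 |
| $pp\sigma$ | 0 | −6.680 | 0 |
| $pp\pi$ | −2.720 | 0 | −0.680 |
| on-site $p$ | −0.591 | 0 | 1.981 |
| $s^*$ | −1.454 | 0 | −1.454 |
| Sum | 7.234 | 1.525 | 1.205 |

Therefore, on $\mathcal V_+$,

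$$\langle f,(H-E_c)f\rangle\ge\sum_{\rm bonds}\big[4|x_a|^2+|x_c|^2+0.15(|s_a^*|^2+|s_c^*|^2)\big]\ge c\|f\|_1^2. \tag{4}$$

The last step holds because the middle expression controls all $p$ and $s^*$ amplitudes. It also controls $\sum|\delta|^2$, which is a discrete gradient on the connected bond network.

With dangling hybrids removed, each $f\in\mathcal H_L$ splits bond by bond as $f_++f_-$, with $f_\pm\in\mathcal V_\pm\cap\mathcal H_L$. Moreover $\|f_-\|^2=\sum|\phi_a+\beta\phi_c|^2\le C\|f\|_1^2$. Then

$${\rm Re}\langle f_+-f_-,(H-E_c)f\rangle=\langle f_+,(H-E_c)f_+\rangle-\langle f_-,(H-E_c)f_-\rangle\ge c\|f\|_1^2 .$$

Since $\|f_+-f_-\|_1\le C\|f\|_1$, this is (P). The same identity excludes every energy in $(1.63\text{ eV},E_c]$.

For finite $W$, group the dangling amplitudes $f_0$ with $f_+$. By Eq. (2) the additional terms are at least $(W-C)\|f_0\|^2-C\|f_0\|\|f_+\|_1$. Equation (4) absorbs the cross term when $W$ is large, and the argument goes through.

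Finally, apply the two bounds on $\mathcal V_\pm$ at fixed $k$ in the infinite crystal. By the min-max principle, exactly $\dim\mathcal V_-(k)$ bands lie below $E_c$, and the others lie above $E_c+c|k|^2$. By Eq. (4), the eigenspace at $E_c$ is the $s$-like doublet. A traceless linear term in $\mathcal E$ would violate the quadratic lower bound. This proves (B). ∎

### C. The band-edge doublet

We return to the general model and put $h=1/L$. Let $\psi>0$ be the normalized Dirichlet ground state of $-\nabla\cdot S\nabla$ in $\Omega$, with eigenvalue $\lambda$. Extend it by zero and set $\psi_L(x)=L^{-3/2}\psi(x/L)$.

For $f\in\mathcal H_L$, let $T^\dagger f$ be the function on $\Omega_L$ equal to $v^{-1/2}U_0^\dagger f(R)$ on cell $R$, where $v$ is the cell volume. Then $T$ is a contraction and $\|f-TT^\dagger f\|\le C\|f\|_1$.

**Proposition 2.** Assume (B) and (P). For large $L$, the lowest level above $E_c$ is one Kramers doublet, with energy $E=E_c+\lambda h^2+O(h^3)$. It has an orthonormal basis, written as the two columns of $u$, such that

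$$\|u-T\psi_L\|\le Ch,\qquad \|u\|_1\le Ch,\qquad \|u\|_\Sigma\le Ch^{3/2}. \tag{5}$$

*Proof.* By (P), $G_L=(H_L-E_c)^{-1}$ exists. Let $G_0$ be the Dirichlet inverse of $-\nabla\cdot S\nabla$ on $\Omega_L$. For $y\in\mathcal H_L$ put $z=G_0T^\dagger y$.

Dirichlet solutions on smooth or convex domains lie in $H^2$ [17]. By scaling, $z$ extends to all space with $\|\nabla^mz\|\le CL^{2-m}\|y\|$ for $m=0,1,2$. Apply the trace inequality to $\nabla z$ and use $z=0$ on $\partial\Omega_L$. The norm of $z$ within distance $\rho\ge1$ of the boundary is then at most $C\rho^{3/2}L^{1/2}\|y\|$.

Define a lattice state by $\hat q=\zeta U\hat z$, where $\zeta$ is a smooth cutoff equal to one near $k=0$. Put $q_L=\Pi_Lq$. Since $q$ samples the convolution of $z$ with a rapidly decaying kernel,

$$\|q\|_\Sigma\le CL^{1/2}\|y\|,\qquad \|q_L\|_1+\|q_L-Tz\|\le CL\|y\|.$$

On the Brillouin zone, $(H(k)-E_c)\zeta U=U_0\,k\cdot Sk+O(|k|^3)$. For $f\in\mathcal H_L$ this gives

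$$\langle f,(H-E_c)q\rangle=\langle T^\dagger f,T^\dagger y\rangle+O(\|f\|_1\|y\|).$$

There are three errors in this step. The cubic remainder is bounded by $C\|kf\|\|\nabla^2z\|$. The band-limited and piecewise constant interpolants of $U_0^\dagger f$ differ by $O(\|f\|_1)$. The part of the latter outside $\Omega_L$ is bounded by $\|f\|_\Sigma$.

Truncating $q$ and adding $V_L$ affect only a surface layer. Thus

$$|\langle f,(H_L-E_c)q_L-y\rangle|\le C\big(\|f\|_1+L^{1/2}\|f\|_\Sigma\big)\|y\|. \tag{6}$$

With (P) and Eq. (2), we obtain $\|G_Ly-q_L\|_1\le CL^{1/2}\|y\|$. Hence

$$\|G_Ly\|_1\le CL\|y\|,\qquad \|G_Ly\|_\Sigma\le CL^{1/2}\|y\|. \tag{7}$$

Now set $f=G_L\tilde y$ in Eq. (6), which is the Aubin–Nitsche duality argument [18]. This gives $\|G_Ly-q_L\|\le CL\|y\|$, and so

$$\|G_L-TG_0T^\dagger\|\le CL.$$

The two columns of $T\psi_L$ are orthonormal up to $O(h)$. They are eigenvectors of $TG_0T^\dagger$ for the eigenvalue $L^2/\lambda$ up to a residual $O(L)$. Since $T$ is a contraction, the third eigenvalue of this operator is at most $L^2/\lambda_2$, where $\lambda_2>\lambda$ is the next Dirichlet eigenvalue.

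Therefore $G_L$ has two top eigenvalues $L^2/\lambda+O(L)$, separated from the rest by $cL^2$. They coincide by Kramers' theorem, and their eigenspace lies within $O(h)$ of $T\psi_L$. The remaining bounds follow from $u=(E-E_c)G_Lu$ and Eq. (7). ∎

### D. Definition of the g-tensor and gauge invariance

The field $Be_j$ enters through Peierls phases [19] and a bounded on-site Zeeman term $\mu_BBZ_j$, which is periodic outside the surface layer. Let $A$ be a vector potential of the unit field $e_j$. For a finite-range operator $X$, define

$$X'_{xy}=iX_{xy}\int_x^yA\cdot dl$$

along the straight segment. With $\alpha_0=\hbar^2/2m_0=3.81$ eV Å$^2$, degenerate perturbation theory gives

$$\tfrac12g_{ij}\sigma_i=\langle u,(Z_j+H_L'/\alpha_0)u\rangle. \tag{8}$$

The linear Zeeman splitting is $\mu_B|g\mathbf B|$, which does not depend on the basis.

Adding a gradient to $A$ adds a commutator with $H_L$, whose matrix vanishes in the doublet. We may therefore take $A(x)=L\mathcal A(x/L)$, with $\mathcal A$ smooth and compactly supported, and

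$$\mathcal A=\mathcal A^0+\nabla\chi\ \text{ near }\overline\Omega,\qquad \mathcal A^0=\tfrac12e_j\times x .$$

The smooth function $\chi$ is at our disposal.

We need two rules for periodic finite-range operators. Stokes' theorem on the triangle formed by two successive hops gives, wherever the field is uniform,

$$(XY)'=X'Y+XY'+X\wedge Y,\qquad (X\wedge Y)(k)=\tfrac i2e_j\cdot(\nabla_kX\times\nabla_kY). \tag{9}$$

This is the first order of the standard magnetic product [20]. The trapezoid rule for the line integral gives, in operator norm,

$$X'=\tfrac12\{A_a,\partial_aX\}+\tfrac1{24}\{\partial_b\partial_cA_a,\partial_a\partial_b\partial_cX\}+O(h^2). \tag{10}$$

Here the braces are anticommutators, and derivatives of $X$ are taken with respect to $k$.

## III. Results

### A. Electron g-tensor

Let $\xi\in H^2(\Omega)$ solve

$$(-\nabla\cdot S\nabla-\lambda)\xi=2\mathcal A^0\cdot S\nabla\psi,\qquad \xi|_{\partial\Omega}=0 .$$

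The right side is orthogonal to $\psi$, so a solution exists. Writing partial derivatives of $\psi$ and $\xi$ as subscripts, define

$$M_j[\Omega]=D_{abc}\int_\Omega\big(3\mathcal A^0_a\psi_b\psi_c+\xi_{ab}\psi_c-\xi_a\psi_{bc}\big). \tag{11}$$

Adding a multiple of $\psi$ to $\xi$ leaves $M_j$ unchanged.

**Theorem.** Assume (B) and (P). In a suitable orthonormal basis of the band-edge doublet,

$$\boxed{\,g_{ij}(L)=g^\infty_{ij}+\frac{{\rm tr}\,(\sigma_iM_j[\Omega])}{\alpha_0L}+o(1/L)\,} \tag{12}$$

where the bulk tensor is

$$g^\infty_{ij}={\rm tr}\Big[\sigma_iU_0^\dagger\Big(Z_j+\frac i{2\alpha_0}\epsilon_{jbc}\,\partial_bH\,Q_0\,\partial_cH\Big)U_0\Big]_{k=0}, \tag{13}$$

and $Q_0$ is the inverse of $H(0)-E_c$ on the complement of $U_0$. Neither displayed term in Eq. (12) depends on the termination or passivation.

*Proof.* The difficulty is that $H'$ has norm of order $L$, while we need its expectation to $o(1/L)$. We first reduce to a two-component envelope. We then choose the gauge so that the unknown $O(h)$ correction to that envelope drops out.

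*Step 1: negligible terms.* Put $K=H-E$. The state $Ku$ is supported in a surface layer, and $\|Ku\|\le Ch^{3/2}$ by Eq. (5). By (B), all singular values of $H(k)-E_c$ are at least $c|k|^2$. Hence

$$\|ku\|\le Ch,\qquad \|k^2u\|\le Ch^{3/2}. \tag{14}$$

Write $X\approx Y$ when $\langle u,(X-Y)u\rangle=O(h^{3/2})$. Then $H_L'\approx K'$, because the surface contributes $O(L\|u\|_\Sigma^2)=O(h^2)$. Two further kinds of terms are negligible.

(a) If $Y$ has finite range and norm $O(L)$, then $YK\approx KY\approx0$. Indeed, the expectation is bounded by $CL\|u\|_\Sigma\|Ku\|$.

(b) If $X,Y$ are periodic and of finite range, and $X(k)=O(k^4)$, then $X'\approx Y'X\approx XY'\approx0$. The discrete Leibniz rule gives $\|kAu\|+\|kY'u\|\le C$. In each term, place one power of $k$ on such a factor and the rest on $u$, using Eq. (10) for $X'$. Equation (14) then gives the bound.

*Step 2: reduction to the envelope.* Choose periodic finite-range operators $U$, $\kappa=\kappa^\dagger$ and $Q$ whose symbols agree through third order at $k=0$ with

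$$U(k),\qquad \mathcal E(k)-E,\qquad (1-P(k))(H(k)-E)^{-1},$$

respectively. Such operators exist by trigonometric interpolation, with bounds uniform in $L$. The operator $\kappa$ acts on spinors on the Bravais lattice. Up to symbols of order $k^4$,

$$K=U\kappa U^\dagger+KQK,\qquad KU=U\kappa,\qquad 1=UU^\dagger+QK. \tag{15}$$

Apply Eq. (9) to the first identity. By (a), (b) and the second identity, the terms containing $U'$, $(U^\dagger)'$, $(KQ)'$ or $KQK'$ are negligible. What remains is

$$K'\approx U\kappa'U^\dagger+X,\qquad X=(KQ)\wedge K+U(\kappa\wedge U^\dagger)+U\wedge(\kappa U^\dagger). \tag{16}$$

*Step 3: the bulk term.* Let $F=U^\dagger u$, identified with its band-limited interpolant, and put $\varepsilon=F-\psi_L$. Equation (5) gives $\|\varepsilon\|\le Ch$.

Rotate the basis of the doublet by $1+O(h)$ so that $\int\psi_LF$ is a positive matrix. Equation (15) gives $u=UF+O(h^{3/2})$, and hence $\int F^\dagger F=1+O(h^{3/2})$. Since $\int\psi_L\varepsilon$ is now Hermitian, it is $O(h^{3/2})$.

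We also have

$$\|\nabla\varepsilon\|=o(h). \tag{17}$$

Wave vectors with $|k|\le h^{1/4}$ contribute at most $h^{1/4}\|\varepsilon\|$. At larger wave vectors, $F$ contributes $O(h^{5/4})$ by Eq. (14). There $\psi_L$ contributes $o(h)$, because $\psi\in H^1$.

For a periodic finite-range operator $Y$, expand $U^\dagger YU$ to first order in $k$. The linear term contributes $O(h^2)$, since $\int\psi\nabla\psi=0$. Thus

$$\langle u,Yu\rangle=U_0^\dagger Y(0)U_0+O(h^{3/2}).$$

Apply this to $Z_j$ and $X$. We have $\nabla\kappa(0)=0$, while $\kappa(0)$ and $K(0)U_0$ are $O(h^2)$. The result is Eq. (13).

*Step 4: the envelope term.* Insert into Eq. (10) the expansion $\partial_a\kappa=2(Sk)_a+3D_{abc}k_bk_c+O(k^3)$. The remainder contributes $O(h^{3/2})$, as in (b).

Replacing lattice sums by integrals produces only umklapp terms. Up to rapidly decaying errors, these require both factors $F$ to have wave vectors away from zero. They are therefore $O(L\|k^2F\|^2)=O(h^2)$. We obtain

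$$\begin{aligned}\langle F,\kappa'F\rangle={}&J(F,F)+\tfrac32\Big[\int\partial_b(A_aF^\dagger)D_{abc}\,\partial_cF+{\rm h.c.}\Big]\\&+\tfrac12\int(\partial_b\partial_cA_a)F^\dagger D_{abc}F+O(h^{3/2}),\end{aligned} \tag{18}$$

where

$$J(F,G)=-i\int A\cdot S\,(F^\dagger\nabla G-\nabla F^\dagger G).$$

By Eq. (17), $F$ may be replaced by $\psi_L$ in the terms containing $D$, with error $o(h)$. After an integration by parts, these terms equal

$$hD_{abc}\int_\Omega\big(3\mathcal A_a\psi_b\psi_c+2\psi\,\partial_a\mathcal A_b\,\psi_c\big).$$

This is $h$ times the expression (11), with $\xi$ replaced by $\chi\psi$. The two integrands differ by $D_{abc}\partial_b(\psi\,\partial_a\chi\,\psi_c)$, which integrates to zero.

It remains to bound $J$. We have $J(\psi_L,\psi_L)=0$ and $\|J(\varepsilon,\varepsilon)\|\le CL\|\varepsilon\|\|\nabla\varepsilon\|=o(h)$. The cross term is

$$J(\psi_L,\varepsilon)=i\int\varepsilon\,\big[2A\cdot S\nabla\psi_L+\psi_L\nabla\cdot(SA)\big].$$

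After rescaling, the bracket equals $(-\nabla\cdot S\nabla-\lambda)(\xi-\chi\psi)$ in $\Omega$ and vanishes outside. The cross term is therefore at most $Ch\|\xi-\chi\psi\|_{H^2}$, with $C$ independent of $\chi$.

Equation (11) is continuous in $\xi\in H^2$. Collecting all terms,

$$\limsup_{L\to\infty}L\Big|g_{ij}-g^\infty_{ij}-\frac{{\rm tr}(\sigma_iM_j)}{\alpha_0L}\Big|\le C\|\xi-\chi\psi\|_{H^2}.$$

The left side does not depend on $\chi$. Appendix A shows that the right side can be made arbitrarily small. ∎

The limiting choice $\chi=\xi/\psi$ is the gauge in which $\psi^2S\mathcal A$ has no divergence, familiar from variational theories of diamagnetism [21]. The surface can change the envelope at order $h$, but in this gauge that change carries no magnetic moment at order $h$.

### B. Shape dependence

Under $x\to-x$ the integrand of Eq. (11) changes sign, so

$$M_j[-\Omega]=-M_j[\Omega]. \tag{19}$$

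The $1/L$ term therefore vanishes for centrosymmetric shapes, including spheres and the cubes of Ref. [10].

In general it does not vanish. Suppose that $S$ is isotropic and that $D$ is a harmonic polynomial. Let the surface be $r=1+\eta p(n)$, where $p$ is a spherical harmonic of degree three. Appendix B gives

$$M_j=-\eta\,c_*\oint p\,(e_j\times x)\cdot\nabla D\;dn+O(\eta^2),\qquad c_*=\frac{5\pi(\pi^2-9)(\pi^2+3)}{4(15-\pi^2)^2}\simeq1.670. \tag{20}$$

For zinc blende, $D=\gamma[\sigma_xk_x(k_y^2-k_z^2)+\text{cyclic}]$. The tetrahedral distortion is $p=3\sqrt3\,n_xn_yn_z$, and the angular integral equals $-(16\sqrt3\pi/35)\gamma\sigma_j$. The tensor is isotropic, with

$$g=g^\infty+\frac{\gamma}{\alpha_0L}\left[\frac{32\sqrt3\pi}{35}\,c_*\,\eta+O(\eta^2)\right]+o(1/L). \tag{21}$$

The numerical coefficient of $\eta$ is $8.31$.

Consider crystals of shapes $\Omega$ and $-\Omega$, cut from the same lattice. By Proposition 2, their electron levels agree to $O(L^{-3})$. By Eqs. (19) and (21), their g-factors differ at order $1/L$ when $\gamma\ne0$ and $\eta$ is small and nonzero.

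No smooth function of confinement energies that scale as $L^{-2}$ can reproduce this. The gap-dependent term of Ref. [9] thus misses the leading size correction for such shapes, and the missing part is independent of the surface chemistry.

For wurtzite, $C_{6v}$ symmetry requires

$$D=(\gamma_1k_\perp^2+\gamma_2k_z^2)(k_y\sigma_x-k_x\sigma_y).$$

This has two consequences.

1. Since $D$ contains no $\sigma_z$, we have $g_{zz}=g^\infty_{zz}+o(1/L)$ for every shape.
2. For a shape with a basal mirror plane and a threefold axis along $z$, all $M_j$ vanish. The mirror leaves $D$ unchanged and reverses an in-plane field, so $M_x=M_y=0$. The rotation then forces $M_z=0$.

The second statement covers hexagonal prisms of every aspect ratio.

### C. CdSe nanocrystals

By Proposition 1, the theorem applies to CdSe with no further assumption. Appendix C evaluates the bulk constants. For zinc blende, with a Cd→Se bond along $[111]$,

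$$g^\infty=0.80,\qquad \gamma=-4.6\ \text{eV Å}^3 .$$

To first order in $\eta$, the correction in Eq. (21) is $-10.0\,\eta$ Å$/L$.

For wurtzite, write $g_\perp$ for the in-plane value, which is called $g_\parallel$ in Ref. [8]. Then

$$g_z^\infty=0.80,\qquad g_\perp^\infty=0.83,\qquad g_\perp^\infty-g_z^\infty=0.028\pm0.001. \tag{22}$$

The uncertainty bounds the terms of second and higher order in the crystal field.

Equation (22) decides the large-size behavior left open in Ref. [8], for the parameters of Sec. II B. At any fixed shape, a sufficiently large crystal is anisotropic, as conjectured there. However, the limiting anisotropy is small, so the growth with size reported there cannot continue.

A polar distortion acts at lower order than the aspect ratio of a prism. Take a Cd→Se bond along $+z$, and let $p$ be the Legendre polynomial $P_3(n_z)$. Neglecting the crystal field in $S$ and $D$, we have $\gamma_2=-4\gamma_1$ and $\gamma_1=1.33$ eV Å$^3$. The angular integral in Eq. (20) is $(16\pi/7)\gamma_1\sigma_j$ for $j=x,y$. Hence

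$$g_\perp-g_z\simeq0.028-8.4\,\eta\,\frac{\text{Å}}{L}. \tag{23}$$

These two terms cancel at $\eta\simeq L/(300\text{ Å})$. This is an estimate from the truncated expansion. It suggests that a pear-like shape can restore isotropy.

## IV. Summary and discussion

We have derived the leading finite-size correction to the electron g-tensor from the tight-binding Hamiltonian, with spin-orbit coupling included to all orders. The correction is of order $1/L$ and is independent of the passivation. It requires broken inversion symmetry in both the lattice and the shape. Computing it takes only a scalar ground state and one scalar linear equation for each field direction.

Tetrahedral zinc-blende nanocrystals offer a direct test. Shapes related by inversion should have opposite leading shifts from the bulk g-factor.

The result is asymptotic. We have no explicit constant in the remainder, so the theorem does not determine the g-factors of the small clusters in Ref. [8]. It does show that, in this model, anisotropy cannot sustain two widely separated Faraday frequencies in large crystals. This is consistent with the assignment of Ref. [2].

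Holes are not treated, since their band edge is degenerate or nearly so. Condition (B) also excludes the small $k$-linear splitting of real wurtzite, which vanishes in the ideal nearest-neighbor model. Including that splitting and finding the surface-dependent next order are natural extensions.

## Appendix A: Approximation of $\xi$

We show that $\xi$ is an $H^2$ limit of functions $\chi\psi$ with $\chi$ smooth on all space.

For smooth $\Omega$, both $\xi$ and $\psi$ are smooth up to the boundary, and $\partial_n\psi\ne0$ by Hopf's lemma. Thus $\xi/\psi$ is itself smooth.

Now let $\Omega$ be a convex polyhedron, and let $\rho$ be the distance to the line containing an edge. Each derivative of $\xi$ tangent to a face lies in $H^1$ and vanishes on that face. Hardy's inequality for functions vanishing on part of a Lipschitz boundary [22] gives

$$\|f/{\rm dist}(\cdot,\text{face})\|\le C\|f\|_{H^1}$$

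for such a function $f$. The tangent planes of the two faces at an edge span space, and the distance to either face is at most $C\rho$ in $\Omega$. Hence $\nabla\xi/\rho\in L^2$.

The zero extension of $\xi$ vanishes on at least half of each circle around the edge line. The angular Poincaré inequality then gives $\xi/\rho^2\in L^2$.

These two bounds show that cutting $\xi$ off within a shrinking distance of all edges converges in $H^2$. Local odd reflection and mollification then give smooth approximants that vanish on the faces and near the edges. On the open faces $\psi$ is smooth with $\partial_n\psi\ne0$. Dividing the approximants by $\psi$ gives the required $\chi$.

## Appendix B: Nearly spherical crystals

A scalar $S$ drops out of Eq. (11), so set $S=1$. After pulling the problem back to the ball, $\psi$ and $\xi$ depend smoothly on $\eta$ in $H^2$, because the ground state is simple.

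Let $j_l$ be the spherical Bessel functions. Put $j(r)=j_3(\pi r)$ and $N^2=\pi/2$, and let $\partial_\varphi$ generate rotations about the field. To first order in $\eta$,

$$\psi=Nj_0(\pi r)+\eta Np\,\frac{j(r)}{j(1)},\qquad \xi=\eta N(\partial_\varphi p)X(r),\qquad X=\frac{rj'-j\,j'(1)/j(1)}{2\pi^2j(1)}.$$

Define

$$I=\oint p\,\partial_\varphi D\,dn,\qquad \nu=\frac1{j(1)^2}\int_0^1r^2j^2dr=\frac{\pi^4-90}{2(15-\pi^2)^2}.$$

The first term of Eq. (11) receives $\eta N^2I/2$ from the displaced boundary. Its variation with $\psi$ is integrated by parts, using $D_{abb}=0$. Together these give

$$\eta N^2I\Big[-\frac12-\frac{\pi^2}{j(1)}\int_0^1r^3j_2(\pi r)\,j\,dr\Big].$$

The terms containing $\xi$ equal $\oint D(n)\,\partial_r\xi\,\partial_r\psi+2\int\xi\,D(\nabla)\psi$. Since $D(\nabla)j_0(\pi r)=-\pi^3D(n)j(r)$, they give

$$\eta N^2I\Big[X'(1)+2\pi^3\int_0^1r^2Xj\,dr\Big].$$

Green's identity gives $X'(1)=-\nu$. We also use

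$$\int_0^1r^3jj'\,dr=\tfrac12j(1)^2(1-3\nu),\qquad \pi j_2(\pi r)=j'+4j/r,\qquad \pi^2j_2(\pi)=3 .$$

The two brackets then sum to $-(\tfrac12+4\nu)$. This is Eq. (20), with $c_*=N^2(\tfrac12+4\nu)$.

## Appendix C: Bulk constants of CdSe

Let $\tau_y,\tau_z$ be Pauli matrices in the (anion, cation) index. Let $\Theta_{abc}=\sum e_ae_be_c$, summed over the bonds of a cation and averaged over cations. Put $\theta_a=\Theta_{abc}k_bk_c$.

By Eq. (3), $k\cdot\nabla H$ couples $U_0$ only to $p$ states that are uniform over each species. That subspace is invariant under $H(0)$. We denote the restriction by $H_p$; it consists of the on-site $p$ terms and the coupling $V_{xx}$.

Expanding the bond phases, the coupling from $U_0$ into this subspace is

$$-iwk-\tfrac{3d}8\tau_zw\,\theta+O(k^3),\qquad w=\frac{d}{\sqrt{3(1+\beta^2)}}\big(V_{s_cp_a},\,-\beta V_{s_ap_c}\big)=(7.789,\,-2.586)\ \text{eV Å}.$$

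The first-order coupling within the subspace is $\tfrac{3d}4V_{xy}\tau_y\Theta_{abc}k_c$.

Without the crystal field, $(E_c-H_p)^{-1}w=y_0+y_1\mathbf l\cdot\boldsymbol\sigma$. Inverting the $2\times2$ blocks with total angular momentum $3/2$ and $1/2$ gives

$$y_0=(3.5656,\,-2.4017)\ \text{Å},\qquad y_1=(0.2388,\,-0.1629)\ \text{Å}.$$

Equation (13) becomes $g^\infty=2-2w\cdot y_1/\alpha_0=0.802$.

A shift $\Delta_z=-0.04$ eV of the $p_z$ levels changes this at first order by

$$\delta g_z=\frac{2\Delta_z|y_1|^2}{\alpha_0}=-0.002,\qquad \delta g_\perp=-\frac{2\Delta_z\,y_0\cdot y_1}{\alpha_0}=0.026 .$$

The spectrum of $H_p$ is more than $1.7$ eV from $E_c$. The resolvent identity therefore bounds the remaining error in $g_\perp-g_z$ by

$$\frac{2\Delta_z^2\,(|y_0||y_1|+|y_1|^2)}{1.7\ {\rm eV}\cdot\alpha_0}<0.001 .$$

At third order in $k$, two kinds of terms contribute. One combines the first- and second-order couplings from $U_0$. The other inserts the coupling within the $p$ subspace between two first-order couplings. Using $(\mathbf l\cdot\boldsymbol\sigma)k=-ik\times\boldsymbol\sigma$, their sum without the crystal field is

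$$D=c_D\,\boldsymbol\sigma\cdot(\theta\times k),\qquad c_D=\frac{3d}4\big[y_1\cdot\tau_zw-2V_{xy}(y_0^ay_1^c-y_0^cy_1^a)\big]=2.99\ \text{eV Å}^3 .$$

In zinc blende, $\Theta_{xyz}=4/(3\sqrt3)$, which gives $\gamma=-8c_D/(3\sqrt3)$. In wurtzite, $\Theta_{zzz}=8/9$ and $\Theta_{zxx}=\Theta_{zyy}=-4/9$, which give $\gamma_1=4c_D/9$ and $\gamma_2=-4\gamma_1$.
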